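\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\ex}{ex}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}

\begin{document}

\begin{center}
{\LARGE\bf The maximum number of cliques in graphs\\[4pt] without a power of a path}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}\ \
The generalized Tur\'an number $\ex(n,K_r,F)$ is the largest number of $r$-cliques in an $F$-free graph of order $n$. Let $P_k^p$ be the $p$-th power of the $k$-vertex path. The exact value of $\ex(n,K_3,P_k^2)$ was found by Mukherjee for $k=5$ and by Wang and Gy\H{o}ri for $k=6$. We find it for every $k\ge5$ and all large $n$. More generally, for all $r>p\ge2$ and $k>p$ we decide whether $\ex(n,K_r,P_k^p)$ has order $n^p$. Whenever it does, we determine its exact value and the extremal graphs for large $n$.

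{\bf Keywords}\ \ Generalized Tur\'an number, Extremal graphs, Power of a path.

\section{Introduction}

Our graphs are finite and simple. We write $|G|$, $e(G)$ and $N_r(G)$ for the numbers of vertices, edges and $r$-cliques of $G$, and we identify a clique with its vertex set. The join of $G$ and $H$ is $G\vee H$, the union of $a$ disjoint copies of $H$ is $aH$, and $T(n,p)$ is the balanced complete $p$-partite graph of order $n$.

The $p$-th power $P_k^p$ of a path has vertices $1,\dots,k$, with $i$ adjacent to $j$ when $0<|i-j|\le p$. We study $\ex(n,K_r,P_k^p)$, the maximum of $N_r(G)$ over all $n$-vertex graphs $G$ with no subgraph $P_k^p$. Graphs attaining it are called extremal. For $r=2$ the problem was solved by Xiao, Katona, Xiao and Zamora \cite{XKXZ} for $P_5^2$ and $P_6^2$, and by Yuan \cite{Y} for all $k,p$ and large $n$. For $r\le p$ the asymptotic answer follows from a theorem of Alon and Shikhelman \cite{AS}. For $r>p$ the graph $T(n,p)$ has no $r$-cliques, and even the leading term is in question. The first two exact results are the following.

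\begin{theorem}[\textbf{Mukherjee} \cite{M}]
For $n\ge8$ we have $\ex(n,K_3,P_5^2)=\lfloor n^2/8\rfloor$.
\end{theorem}

\begin{theorem}[\textbf{Wang and Gy\H{o}ri} \cite{WG}]
For $n\ge11$ we have $\ex(n,K_3,P_6^2)=\max_a\{3a(n-3a)+a\}$, the maximum being over integers $a$.
\end{theorem}

To our knowledge, no exact value was known for $k\ge7$. The recent proof of Kalai's conjecture \cite{MV} gives $N_{p+1}(G)\le\frac{k-p-1}{p+1}N_p(G)$ for every $P_k^p$-free graph $G$. Our results show that this yields the correct leading term only when $p+1$ divides $k$.

\begin{definition}\label{def:s}
Let $k>p\ge2$ and $m=\lfloor k/(p+1)\rfloor$. Put $s=2m+1$ if $k\equiv p\pmod{p+1}$, and $s=2m$ otherwise. For an integer $0\le a\le n/(s-1)$ let
\[
G_n^a=aK_{s-1}\vee T(n-a(s-1),p-1).
\]
\end{definition}

These graphs occur among the constructions for the edge problem in \cite{XKXZ,Y}. We state the value and the extremal graphs separately.

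\begin{theorem}\label{thm:value}
Fix $p\ge2$, $k>p$ and $r>p$. If $r\le p+s-2$, then for all sufficiently large $n$
\[
\ex(n,K_r,P_k^p)=\max_a N_r(G_n^a)=\frac1{s-1}\binom{s-1}{r-p+1}\Big(\frac np\Big)^p+O(n^{p-1}).
\]
If $r\ge p+s-1$, then $\ex(n,K_r,P_k^p)=o(n^p)$.
\end{theorem}

\begin{theorem}\label{thm:graphs}
If $p<r\le p+s-2$ and $n$ is sufficiently large, then every extremal graph is one of the graphs $G_n^a$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge5$ and $\ell=\lfloor2k/3\rfloor-1$. For all sufficiently large $n$,
\[
\ex(n,K_3,P_k^2)=\max_a\left\{a\binom\ell2(n-a\ell)+a\binom\ell3\right\}
=\left(\left\lfloor\frac{2k}3\right\rfloor-2\right)\frac{n^2}8+O(n).
\]
\end{corollary}

Our starting point is an idea of \cite{XKXZ}. A path inside one class of a complete bipartite graph can be interleaved with the other class to form the square of a longer path, and this brings in the Erd\H{o}s--Gallai theorem. A graph with many triangles is not known in advance to be nearly complete bipartite. We therefore prove a version of the interleaving that works in any graph, with the path replaced by a walk through $p$-cliques (Lemma \ref{lem:clean}). We then prove an Erd\H{o}s--Gallai theorem for these walks (Lemma \ref{lem:count}).

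Some further ideas are borrowed. The random ordering in Lemma \ref{lem:count} is adapted from the proof of Kalai's conjecture, found by GPT-6 Astra and presented by Mubayi and Verstra\"ete \cite{MV}. We use the removal lemma in the way it is used for suspensions of paths. That problem was raised by Mubayi and Mukherjee \cite{MM} and solved exactly by Chen and Li \cite{CL}; see also \cite{HH}. Section \ref{sec:sym} uses a form of Zykov's symmetrization \cite{Z}.

We expect that $n$ need not be very large.

\begin{conjecture}\label{conj}
There is an absolute constant $C$ such that the exact formula in Corollary \ref{cor} holds for all $n\ge Ck$.
\end{conjecture}

\section{Proofs of the main results}

\subsection{The construction and some tools}

Fix $s\ge2$ and $m=\lfloor s/2\rfloor$. For $p\ge1$ let $F_p$ be the $p$-th power of the path on $s+(p-1)(m+1)$ vertices. Thus $F_1=P_s$, and for $p\ge2$ the order of $F_p$ is the largest $k$ that gives the value $s$ in Definition \ref{def:s}. Throughout the proofs,
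\[
\nu=\frac np,\qquad t=r-p+1,\qquad c=\frac1{s-1}\binom{s-1}t,\qquad\theta=\frac1{s-1}\binom{s-1}{t+1}.
\]
Note that $c>0$ exactly when $r\le p+s-2$. Constants may depend on $p,r,s$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

The first lemma is the interleaving of \cite{XKXZ}, in the generality of \cite{Y}.

\begin{lemma}\label{lem:join}
(a) $F_{p+1}\subseteq F_p\vee\overline K_{m+1}$.

(b) Let $k,p,s$ be as in Definition \ref{def:s}. If $H$ is $P_s$-free and $Y$ is $(p-1)$-partite, then $H\vee Y$ is $P_k^p$-free.
\end{lemma}

\begin{proof}
(a) The vertices of $F_{p+1}$ congruent to $1$ modulo $p+2$ form an independent set of size $m+1$. Any $p+2$ consecutive vertices include one of them, so the other vertices span a subgraph of $F_p$.

(b) In a copy of $P_k^p$, any $p$ consecutive vertices include a vertex of $H$, and any $p+1$ include two. So at least $s$ of its vertices lie in $H$, and in their natural order they form a path.
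\end{proof}

By (b), it is enough to prove Theorems \ref{thm:value} and \ref{thm:graphs} for $F_p$. From now on $p\ge2$, $k=|F_p|$, and $G$ is $F_p$-free. The graph $G_n^a$ with $a=\lfloor\nu/(s-1)\rfloor$ gives
\begin{equation}\label{eq:lower}
\ex(n,K_r,F_p)\ge c\nu^p+(p-1)\theta\nu^{p-1}-O(n^{p-2}).
\end{equation}

Let $H$ be $P_s$-free. Erd\H{o}s and Gallai \cite{EG} proved that $e(H)\le\frac{s-2}2|H|$, with equality only for disjoint unions of copies of $K_{s-1}$. Ning and Peng \cite{NP} proved that $(q+1)N_{q+1}(H)\le(s-1-q)N_q(H)$ for $1\le q\le s-1$. For $c>0$ these give the following form of a theorem of Luo \cite{L}:
\begin{equation}\label{eq:luo}
N_t(H)\le\frac{2c}{s-2}\,e(H)\le c|H|.
\end{equation}

\begin{lemma}\label{lem:shadow}
Let $r>p$. If the members of a family of $r$-cliques of $G$ contain $x$ different $p$-cliques altogether, then the family has at most $k^{r-p}x$ members.
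\end{lemma}

\begin{proof}
Consider a family of $j$-cliques with $j>p$. While some $(j-1)$-set lies in between $1$ and $k$ members, delete those members. If anything remained, we could greedily choose $k$ distinct vertices of which any $p+1$ consecutive ones form a clique. Hence the size of the family is at most $k$ times the number of $(j-1)$-sets it covers. Apply this for $j=r,\dots,p+1$.
\end{proof}

\subsection{Walks through cliques}

In this subsection the edges of $G$ are colored red and blue, with no blue $K_{p+1}$. A clique is blue if all its edges are. Some of the blue $p$-cliques are designated \emph{light}, and all other $p$-cliques are \emph{heavy}. A $(p+1)$-clique $E$ has a red edge $xy$, and its light cliques are among $E-x$ and $E-y$. In particular it contains at most two.

\begin{definition}
Let $\HH$ be a family of $(p+1)$-cliques. A \emph{walk} $\omega$ in $\HH$ consists of light cliques $Q_0,\dots,Q_\ell$ and distinct vertices $z_1,\dots,z_\ell\notin Q_0$, where $\ell\ge0$, such that $E_i=Q_{i-1}+z_i\in\HH$ and each step is of one of two kinds.

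A \emph{swap}, of weight $1$: $E_i$ contains a light clique other than $Q_{i-1}$, and this is $Q_i$.

A \emph{loop}, of weight $2$: $E_i$ contains no other light clique, and $Q_i=Q_{i-1}$.

The \emph{weight} of $\omega$ is the sum of the weights of its steps, and $V(\omega)=Q_0\cup\{z_1,\dots,z_\ell\}$. A walk $\omega'$ is a \emph{copy} of $\omega$ if a bijection $V(\omega)\to V(\omega')$ takes each $Q_i$ to $Q_i'$ and each $z_i$ to $z_i'$. The copy \emph{fixes} a set if the bijection is the identity on that set.
\end{definition}

\begin{lemma}\label{lem:clean}
Let $\rho$ be the number of heavy cliques. There is a family $\DD$ of at most $C_0\rho$ cliques of order $p+1$, each containing a light clique, such that the family $\HH$ of all other $(p+1)$-cliques has no walk of weight at least $s-1$. Here $C_0$ depends only on $p$ and $s$.
\end{lemma}

\begin{proof}
Let $\omega$ be a walk in $\HH$ with $1\le\ell\le s-1$, let $v\in Q_0\cap Q_1$, and let $Z$ be a set of at most $s(p+1)$ vertices outside $V(\omega)$. Call $(\omega,v,Z)$ an \emph{obstacle} if every copy of $\omega$ in $\HH$ that fixes $E_1-v$ meets $Z+v$. Start with all $(p+1)$-cliques in $\HH$. While there is an obstacle, move its clique $E_1$ to $\DD$.

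The clique $E_1-v$ is heavy. So to bound $|\DD|$ it suffices to show that each heavy clique arises in this way a bounded number of times. Suppose that one arises from very many obstacles $(\omega_i,v_i,Z_i)$, listed in order of use. The $v_i$ are distinct. By the pigeonhole principle and the sunflower lemma \cite{ER}, we can pass to a long subsequence in which the walks are copies of each other fixing the heavy clique, and any two of the sets $V(\omega_i)$ have the same intersection $R$. Discard the at most $|R|$ terms with $v_i\in R$, and renumber. Now $Z_1+v_1$ is a bounded set disjoint from $R$, so it misses some later $V(\omega_i)$. But $\omega_i$ was a walk in $\HH$ when the first obstacle was used, a contradiction.

Suppose that the final family $\HH$ has a walk $\omega$ of weight $w\ge s-1$. We may assume that $\ell\le s-1$. A \emph{chain} is a sequence of distinct vertices in which any $p+1$ consecutive ones form a clique. We start with an ordering of $Q_0$ and extend it to a chain with at least $k$ vertices, which contradicts the choice of $G$.

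Suppose that the chain ends with the vertices $b_1,\dots,b_p$ of $Q_0$ and contains no other vertex of $\omega$. Append $z_1$, so that the last $p+1$ vertices form $E_1$. If the first of these, say $v$, lies in $Q_0\cap Q_1$, we can \emph{renew} it as follows. Let $Z$ be the set of vertices preceding $v$ in the chain. As $(\omega,v,Z)$ is not an obstacle, we may replace $\omega$ by a copy that fixes $E_1-v$ and avoids $Z+v$. Append the image $v'$ of $v$. Again the last $p+1$ vertices form $E_1$, and no earlier vertex belongs to $\omega$.

If the first step is a swap with $Q_1=E_1-b_i$, renew $b_1,\dots,b_{i-1}$ in turn. The chain has gained $i$ vertices and ends with $Q_1$ in the order
\[
b_{i+1},\dots,b_p,\ z_1,\ b_1',\dots,b_{i-1}'.
\]
If the step is a loop, renew $b_1,\dots,b_p$. The chain has gained $p+1$ vertices and ends with $b_1',\dots,b_p'$. In both cases drop the first step of $\omega$ and repeat. The chain never has more than $s(p+1)$ vertices, so the sets $Z$ are small enough.

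To compute the total gain $\gamma$, take $p+1$ places around a circle and put the vertices of $Q_0$ in $p$ of them. At a swap, the new vertex takes the empty place and the departing vertex vacates its own. Reading clockwise from the empty place then gives the order of the last $p$ vertices of the chain. The gain at a swap is the clockwise distance from the old empty place to the new one.

Whatever the arrangement, the place empty at the end is either the one empty at the start, or the initial place of one particular vertex of $Q_0$. In the latter case put that vertex last. Then $\gamma\equiv0$ or $-1\pmod{p+1}$. The mirror image arrangement has total gain $\gamma'=(p+1)w-\gamma$.

We need a gain of $k-p$, which is $m(p+1)-1$ for $s=2m$ and $m(p+1)$ for $s=2m+1$. If $w\ge2m$, then $\max\{\gamma,\gamma'\}\ge m(p+1)$. Otherwise $s=2m$ and $w=2m-1$. If now $\gamma<m(p+1)-1$, the congruence gives $\gamma\le(m-1)(p+1)$, and so $\gamma'\ge m(p+1)$. One of the two arrangements therefore gives a copy of $F_p$.
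\end{proof}

Given $\HH$, call a clique \emph{good} if it contains a light clique and all its $(p+1)$-subsets lie in $\HH$. Let $g_j$ be the number of good $j$-cliques. For a light clique $Q$ put $\Gamma(Q)=\{v:Q+v\in\HH\}$. Let $X$ be the number of members of $\HH$ that contain exactly one light clique, or contain a light clique $Q$ with $|\Gamma(Q)|\ge2k$.

\begin{lemma}\label{lem:count}
If $\HH$ has no walk of weight at least $s-1$, then
\[
(q+1)g_{p+q}\le(s-1-q)g_{p+q-1}\qquad(1\le q\le s-1).
\]
For $q=2$ one may subtract $X/(8k)$ from the right-hand side.
\end{lemma}

\begin{proof}
For a good clique $K$ and a set $S$ disjoint from it, let $h(K,S)$ be the largest weight of a walk $\omega$ with $K\subseteq V(\omega)\subseteq K\cup S$ and $Q_\ell\subseteq K$. We obtain such a walk by starting at a light clique in $K$ and adding the other vertices of $K$ one at a time. So $|K|-p\le h(K,S)\le s-2$, and $h$ is nondecreasing in $S$.

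Let $|K|=p+q-1$. Order the vertices outside $K$ uniformly at random, and let $S_v$ be the set of those preceding $v$. The increments $h(K,S_v+v)-h(K,S_v)$ are nonnegative and have sum at most $s-1-q$. Take expectations, sum over $K$, and keep only the terms for which $L=K+v$ is good. The distribution of $S_v$ depends only on $L$, and not on the choice of $v\in L$. Thus it is enough to prove that for every good $(p+q)$-clique $L$ and every $S$ disjoint from $L$,
\begin{equation}\label{eq:inc}
\sum_v(u_v'-u_v)\ge q+1,\qquad\text{where }u_v=h(L-v,S),\quad u_v'=h(L-v,S+v).
\end{equation}
The sum is over those $v\in L$ for which $L-v$ is good.

Call $v$ \emph{maximal} if $u_v$ takes the largest value $u$. For such a $v$, extend a walk attaining $u_v$ by a step with new vertex $v$. The extended walk covers $L$ and ends at a light clique $Q\subseteq L$. Put $T_v=L\setminus Q$, a set of size $q$. For each $y\in T_v$ the clique $L-y$ is good, and $u_y'\ge u+1$. If the new step is a loop, then even $u_y'\ge u+2$, and the sum in \eqref{eq:inc} is at least $2q\ge q+1$.

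We may therefore assume that the step is a swap, and hence $v\notin T_v$, for every maximal $v$. Fix such a $v$ and some $y\in T_v$. If $y$ is not maximal, it contributes at least $2$ to the sum, and the other members of $T_v$ contribute at least $1$ each. If $y$ is maximal, then $T_y\ne T_v$, and the at least $q+1$ members of $T_v\cup T_y$ contribute at least $1$ each. This proves \eqref{eq:inc}.

Now let $q=2$. We show that the terms kept for a good $(p+1)$-clique $E$ have expected sum at most $s-3-\sigma(E)$, with $\sigma(E)\ge0$ as follows. If $E$ contains only one light clique, then $h(E,\emptyset)=2$ and we take $\sigma(E)=1$.

Suppose that $E$ contains two light cliques $Q,Q'$, and put $\Gamma(E)=(\Gamma(Q)\cup\Gamma(Q'))\setminus E$. If $S$ misses $\Gamma(E)$, then $h(E,S)=1$: going backwards along an admissible walk shows that every $E_i$ equals $E$. On the other hand $h(E,\{v\})\ge2$ for $v\in\Gamma(E)$. Indeed, if $v\in\Gamma(Q)$, take a step inside $Q+v$ that ends at $Q$, and then a step inside $E$. So the first vertex $v$ of $\Gamma(E)$ in the random order has increment at least $1$. We take for $\sigma(E)$ the probability that $E+v$ is not good.

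Let $Q$ be light with $x=|\Gamma(Q)|\ge2k$, and let $d_z$ be the degree of $z$ in $G[\Gamma(Q)]$. Then $\sigma(Q+z)\ge1-d_z/(x-1)$. As $G$ is $K_k$-free, Tur\'an's theorem gives
\[
\sum_{z\in\Gamma(Q)}\sigma(Q+z)\ge x-\frac{(1-1/k)x^2}{x-1}\ge\frac x{2k}.
\]
Each $E$ contains at most two light cliques. So $\sum_E\sigma(E)$ is at least $1/(4k)$ times the number of cliques of either kind counted by $X$, and hence at least $X/(8k)$.
\end{proof}

\begin{proposition}\label{prop:main}
If $G$ has $b$ blue $p$-cliques and $\rho$ other $p$-cliques, then $N_r(G)\le cb+O(\rho)$ for every $r>p$.
\end{proposition}

\begin{proof}
A deleted clique may lie in many $r$-cliques, so we apply Lemma \ref{lem:clean} in several rounds. In round $1$ all blue $p$-cliques are light. In round $i$ let $\rho_i$ be the number of heavy cliques, and apply the lemma afresh to obtain $\DD_i$, $\HH_i$ and the corresponding $X_i$. For the next round, make every light clique that lies in a member of $\DD_i$ heavy. Then $\rho_{i+1}\le(1+2C_0)\rho_i$, so $\rho_i=O(\rho)$ for bounded $i$.

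An $r$-clique is \emph{spoilt} in round $i$ if it contains a member of $\DD_i$. It then loses a light clique, so it is spoilt in at most $2^r$ rounds. An $r$-clique that is neither good nor spoilt contains no light clique, and there are at most $k^r\rho_i$ of these by Lemma \ref{lem:shadow}. Lemma \ref{lem:count} gives $g_r\le cb$.

If $r=p+1$, round $1$ finishes the proof. If $c=0$, then in one of the first $2^{r+1}$ rounds at most half of the $r$-cliques are spoilt, and again we are done. So let $p+2\le r\le p+s-2$. In this range Lemma \ref{lem:count} gives
\begin{equation}\label{eq:save}
g_r\le cb-\delta X_i
\end{equation}
in round $i$, with a constant $\delta>0$.

Call a blue $p$-clique \emph{big} if it has at least $4k$ common neighbors, and let $\mathcal K$ be the family of $r$-cliques containing a big clique. A spoilt clique outside $\mathcal K$ contains a member of $\DD_i$ with fewer than $4k$ common neighbors, so there are $O(\rho_i)$ such cliques. We claim that
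\begin{equation}\label{eq:big}
|\mathcal K|\le C_1(X_i+\rho_i),
\end{equation}
with $C_1$ independent of $i$.

Let $\mathcal E$ be the family of $(p+1)$-cliques that contain exactly one light clique or contain a big light clique. If $Q$ is big and light and $|\Gamma(Q)|<2k$, then $Q$ lies in more members of $\DD_i$ than of $\HH_i$. Hence $|\mathcal E|\le X_i+3|\DD_i|$.

Let $L\in\mathcal K$ contain a big clique $Q^*$ and a light clique $Q$. If $Q$ lies in no member of $\mathcal E$, then $Q$ is not big, and we can pick $z\in Q^*\setminus Q$. The clique $Q+z$ contains a second light clique $Q+z-y$, which is not big either. The edge $yz$ is red, so $y\notin Q^*$, and the new clique shares more vertices with $Q^*$. After at most $p$ such swaps between cliques that are not big, we reach a light clique lying in a member of $\mathcal E$. The members of $\mathcal K$ thus contain at most $2(4k)^p|\mathcal E|+\rho_i$ different $p$-cliques, and Lemma \ref{lem:shadow} gives \eqref{eq:big}.

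In one of the first $\lceil2^rC_1/\delta\rceil$ rounds, at most $\delta|\mathcal K|/C_1\le\delta(X_i+\rho_i)$ members of $\mathcal K$ are spoilt. Together with \eqref{eq:save} this gives $N_r(G)\le cb+O(\rho_i)$.
\end{proof}

\subsection{The asymptotic value}

By Lemma \ref{lem:shadow}, $N_{p+1}(G)\le kn^p=o(n^{p+1})$. The removal lemma \cite{EFR,RS} then provides $o(n^2)$ edges whose deletion leaves a $K_{p+1}$-free graph $G_0$. Coloring them red, we get from Proposition \ref{prop:main} that
\begin{equation}\label{eq:asym}
N_r(G)\le cN_p(G_0)+o(n^p).
\end{equation}
This proves the last statement of Theorem \ref{thm:value}. From now on $c>0$, and so $s\ge3$.

Given a partition of $V(G)$, an \emph{inner edge} is an edge within a class, and a \emph{missing pair} is a nonadjacent pair of vertices from different classes.

\begin{proposition}\label{prop:close}
We have $\ex(n,K_r,F_p)=c\nu^p+O(n^{p-1})$. Every extremal graph $G$ has a partition into classes $V_1,\dots,V_p$ of size $\nu+o(n)$ with $O(n)$ inner edges and missing pairs. Moreover, there is a set $A$ of $O(1)$ vertices such that every $G[V_i\setminus A]$ is $P_s$-free.
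\end{proposition}

\begin{proof}
Let $G$ be extremal. By \eqref{eq:lower} and \eqref{eq:asym}, $N_p(G_0)\ge\nu^p-o(n^p)$. Ma and Qiu \cite{MQ} proved that a $K_{p+1}$-free graph with this many $p$-cliques differs from $T(n,p)$ in $o(n^2)$ edges. Take a partition of $G$ into $p$ classes that minimizes the number $M'$ of inner edges, and let $M$ be the number of missing pairs. Then $M,M'=o(n^2)$ and $|V_i|=\nu+o(n)$.

Let $A$ be the set of vertices in more than $\nu/(4k)$ missing pairs, so $|A|\le8kM/\nu=o(n)$. If $G[V_i\setminus A]$ contained $P_s$, we could greedily choose $m+1$ vertices from each other $V_j\setminus A$ without creating a missing pair. Lemma \ref{lem:join}(a) would then give $F_p$. So these graphs are $P_s$-free, and $O(n)$ inner edges avoid $A$.

Fix $\varepsilon>0$. By the choice of the partition, a vertex in at least $\varepsilon n$ inner edges has at least $\varepsilon n$ neighbors in every class. It therefore lies in at least $(\varepsilon n)^p-o(n^p)$ cliques of order $p+1$, and there are only $O_\varepsilon(1)$ such vertices. Hence
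\[
M'\le O_\varepsilon(n)+\varepsilon n|A|\le O_\varepsilon(n)+8pk\varepsilon M.
\]
Color the inner edges red and the others blue. Then $b\le\nu^p-\alpha Mn^{p-2}$ for a constant $\alpha>0$, and $\rho\le M'n^{p-2}$. If $\varepsilon$ is a small enough constant, Proposition \ref{prop:main} gives
\[
N_r(G)\le c\nu^p-\tfrac12c\alpha Mn^{p-2}+O(n^{p-1}).
\]
Comparing with \eqref{eq:lower}, we get $M=O(n)$, and then $M'=O(n)$ and $|A|=O(1)$.
\end{proof}

\subsection{Symmetrization}\label{sec:sym}

We need two auxiliary lemmas. The first is a stability form of the Erd\H{o}s--Gallai theorem, related to those in \cite{FKV}.

\begin{lemma}\label{lem:stab}
Let $H$ be $P_s$-free with $e(H)\ge\frac{s-2}2|H|-x$. One can delete $O(x)$ vertices so that every remaining component is $K_1$ or $K_{s-1}$.
\end{lemma}

\begin{proof}
Put $\lambda=(s-2)/2$, and call $\lambda|H|-e(H)\ge0$ the deficit. While some set $T$ of at most $s$ vertices meets fewer than $\lambda|T|$ edges, delete it. This lowers the deficit by at least $1/2$, so it happens at most $2x$ times. In the remaining graph all degrees are at least $\lambda$, no two vertices of degree $\lambda$ are adjacent, and every component of order less than $s$ is $K_{s-1}$.

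Let $v_1\dots v_\ell$ be a longest path in a component of order at least $s$. No cycle has the same vertex set, so the sets $I=\{i:v_1v_{i+1}\text{ is an edge}\}$ and $I'=\{i:v_iv_\ell\text{ is an edge}\}$ are disjoint. As $\ell\le s-1$, it follows that $\ell=s-1$, that both ends have degree $\lambda$, and that $I,I'$ partition $\{1,\dots,s-2\}$.

The vertices $v_i$ $(i\in I)$ and $v_{i+1}$ $(i\in I')$ are also ends of longest paths, so they have degree $\lambda$. Hence neither $I$ nor $I'$ contains two consecutive integers. Since $1\in I$, the set $I$ consists of the odd indices. Thus an end of any longest path is adjacent exactly to the vertices in even position.

Put $W=\{v_2,v_4,\dots,v_{s-2}\}$. For odd $i$, the path $v_i\dots v_1v_{i+1}\dots v_\ell$ shows that $v_i$ has neighborhood $W$. Any vertex off the path with a neighbor in $W$ now starts a longest path with $W$ in the even positions, so it too has neighborhood $W$. Therefore deleting $W$ leaves only isolated vertices of this component. The component has deficit at least $\lambda^2-\binom\lambda2\ge1$, so there are at most $x$ such components.
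\end{proof}

\begin{lemma}\label{lem:sets}
For all $C,\ell,\varepsilon$ there is $\eta>0$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $\Omega$, of total size at most $C|\Omega|$. For all but $\varepsilon|\Omega|$ elements $v$, if at most $\ell$ members of $\mathcal F$ are given and none contains $v$, then at least $\eta|\Omega|$ elements lie in none of them.
\end{lemma}

\begin{proof}
Put $\eta_0=1$. Given $\eta_i$, let $\mathcal F_i$ consist of the members of size at least $\eta_i|\Omega|$. They divide $\Omega$ into at most $2^{C/\eta_i}$ atoms. Choose $\eta_{i+1}\le\eta_i$, depending only on $\eta_i,C,\ell,\varepsilon$, so that the atoms of size less than $(\ell+1)\eta_{i+1}|\Omega|$ cover at most $\varepsilon|\Omega|/(\ell+1)$ elements.

Let $v$ lie in no such atom for $i=0,\dots,\ell$. For some $i\le\ell$, none of the given sets lies in $\mathcal F_{i+1}\setminus\mathcal F_i$. Those in $\mathcal F_i$ miss the $\mathcal F_i$-atom of $v$, and the others cover at most $\ell\eta_{i+1}|\Omega|$ of its elements. So $\eta=\eta_{\ell+1}$ works.
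\end{proof}

Disjoint cliques of the same order are \emph{twins} if there are no edges between them and corresponding vertices have the same neighbors outside their union.

\begin{lemma}\label{lem:sym}
Let $G$ be extremal and let $Z$ be a set of $O(1)$ vertices. There is an extremal graph $G^*$ that contains $G[Z]$ as an induced subgraph and has disjoint sets $U_1,\dots,U_p$ of size $\nu+o(n)$, completely joined to each other, with the following property. Each of $U_2,\dots,U_p$ consists of twin vertices, and $U_1$ consists of twin vertices or of twin $(s-1)$-cliques.
\end{lemma}

\begin{proof}
Take $V_1,\dots,V_p$ and $A$ from Proposition \ref{prop:close}. We will cover all but $o(n)$ vertices of each $V_i\setminus A$ by disjoint cliques of order $1$ or $s-1$, lying in this set and with no edges between them. These cliques are called \emph{units}. A unit $K$ is \emph{replaceable} if, for every set $Y$ of at most $k$ vertices outside $K$, there are $k$ units $K'$ disjoint from $Y$, each with a bijection $K\to K'$ that preserves the edges to $Y$.

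\textbf{Step 1.} \emph{Once $V_i$ has such a cover, all but $o(n)$ of its units are replaceable.}

Number the vertices of each unit. Call two units equivalent if they have the same order and corresponding vertices have the same neighbors in $V_i$ outside their units. We claim that there are $o(n)$ equivalence classes. As $|A|=O(1)$, only neighbors in $V_i\setminus A$ matter. Units of order $s-1$ are components of the $P_s$-free graph $G[V_i\setminus A]$. For the single vertices, let $T$ be the set of uncovered vertices of this graph and take a depth-first search forest in it. At most $|T|$ of the single vertices have a child. Any other one is isolated, or has all its neighbors on the path from a vertex of $T$ to its root. Such a path has fewer than $s$ vertices, which proves the claim.

Fix $\varepsilon>0$. For a large enough constant $C$, at most $\varepsilon n$ units lie in classes that meet more than $C$ missing pairs per unit. To every other class $\Omega$ apply Lemma \ref{lem:sets} with $\ell=ks$. The family has one member for each $z\notin V_i$ and each $j$, namely the set of units whose $j$-th vertex is not adjacent to $z$. If $\eta|\Omega|\ge2k$, then all but $\varepsilon|\Omega|$ units of $\Omega$ are replaceable. The smaller classes contain $o(n)$ units in all. Since $\varepsilon$ was arbitrary, Step 1 follows.

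\textbf{Step 2.} \emph{If each replaceable unit $K$ is replaced by any number $\mu(K)\ge0$ of twins, the graph remains $F_p$-free.}

First add twins of one unit $K$. A copy of $F_p$ meets at most $k$ of the twins, counting $K$ itself. Let $Y$ be the rest of the copy, and exchange these twins for the units given by the definition. This yields $F_p$ in the old graph, which is impossible. The other replaceable units stay replaceable: apply the definition after replacing each new vertex of $Y$ by its original in $K$. So we can treat the units one at a time, and make all deletions at the end.

\textbf{Step 3.} \emph{The covers exist, and after renumbering, all units in $V_2,\dots,V_p$ are single vertices.}

Suppose that $G[V_1]$ and $G[V_2]$ both have matchings of size $\Omega(n)$. Choose $k$ random edges from each matching and $k$ random vertices from every other class. With probability $1-o(1)$ these span no missing pair. Listing repeatedly an edge from $V_1$, an edge from $V_2$, and one vertex from each of $V_3,\dots,V_p$ then gives $F_p$. So we may assume that for $j\ge2$ a maximum matching in $G[V_j]$ has size $o(n)$. The unmatched vertices of $V_j\setminus A$ are our units.

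For $j\ge2$, let $V_j'$ be the set of replaceable units of $V_j$ that lie in at most $\sqrt n$ inner edges and missing pairs. Then $|V_j\setminus V_j'|=o(n)$. So $G-V_j'$ has $o(n^p)$ cliques of order $p$, and by Lemma \ref{lem:shadow} also $o(n^p)$ cliques of order $r$. By averaging, there is a clique $\{y_2,\dots,y_p\}$ with $y_j\in V_j'$ whose common neighborhood induces a graph $H$ with $N_t(H)\ge(c-o(1))\nu$.

The sets $V(H)$ and $V_1$ differ in $o(n)$ vertices, and $H$ is $P_s$-free by Step 2 and Lemma \ref{lem:join}(a). By \eqref{eq:luo}, Lemma \ref{lem:stab} applies with $x=o(n)$. The resulting components that lie in $V_1\setminus A$ are the units of $V_1$.

\textbf{Step 4.} Use only the replaceable units that avoid $Z$. Leave out fewer than $s-1$ more, so that the number of vertices in the units used in $V_1$ is divisible by $s-1$. In the graph of Step 2, a clique meets at most one twin of at most one unit of $V_i$. So the number of $r$-cliques is an affine function of the multiplicities $\mu(K)$ in $V_i$ when the others are fixed.

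For $i=1,\dots,p$ in turn, choose the unit used in $V_i$ with the largest coefficient per vertex. Replace all units used in $V_i$ by twins of it, keeping the number of vertices. These twins form $U_i$. The number of $r$-cliques does not decrease, so the final graph $G^*$ is extremal. If $U_i$ and $U_j$ were not completely joined, then $\Omega(n^2)$ pairs between them would be nonadjacent. Then $e(G^*)\le e(T(n,p))-\Omega(n^2)$, contrary to Proposition \ref{prop:close}.
\end{proof}

\subsection{The exact value and the extremal graphs}

\begin{lemma}\label{lem:exact}
For large $n$, the graph $G^*$ of Lemma \ref{lem:sym} is the join of a graph $aK_{s-1}$ and a complete $(p-1)$-partite graph.
\end{lemma}

\begin{proof}
Write $G$ for $G^*$, and let $J$ be the set of those $j$ for which $U_j$ consists of twin vertices. Consider the $o(n)$ vertices outside $U_1\cup\dots\cup U_p$. If such a vertex has no neighbor in $U_j$ for some $j\in J$, put it into a set $D_j$, for one such $j$. The others are adjacent to all of $\bigcup_{j\in J}U_j$. They form the set $W$ if $1\in J$. If $1\notin J$, they form $D_1$, and we put $W=\emptyset$. By Lemma \ref{lem:join}(a), $G[U_1\cup W]$ is $P_s$-free, so $|W|\le m-1$.

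Move at least $s$ twins from each $U_i$ to $D_i$, in such a way that all $D_i$ get the same size $d=o(n)$. From now on $V_i$ denotes $U_i\cup D_i$.

For $I\subseteq J$ put $u_I=\prod_{i\in I}|U_i|$. Let $G_I$ be induced by those vertices of $W\cup D_1\cup\dots\cup D_p$ that are adjacent to all of $\bigcup_{i\in I}U_i$. Then $|G_I|\le(p-|I|)d+|W|$, and $G_I$ is $F_{p-|I|}$-free when $|I|<p$. For $|I|\le p-2$ we apply Proposition \ref{prop:close} with $p-|I|$ and $r-|I|$ in place of $p$ and $r$. This does not change $c$, and so
\begin{equation}\label{eq:terms}
u_IN_{r-|I|}(G_I)\le cu_Id^{\,p-|I|}+o(n^{p-1})\qquad(|I|\le p-2).
\end{equation}

\textbf{Case 1.} $U_1$ consists of twin vertices.

Here $N_r(G)=\sum_Iu_IN_{r-|I|}(G_I)$. By \eqref{eq:luo} and \eqref{eq:terms}, the terms with $|I|<p$ are $o(n^p)$. So \eqref{eq:lower} and $2|W|\le s-2$ give
\[
\binom{|W|}{t-1}\ge c=\frac1t\binom{s-2}{t-1}\ge\frac{2^{t-1}}t\binom{|W|}{t-1}.
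\]
This forces $t=2$, $s=2m$ and $|W|=c=m-1$.

Let $|I|=p-1$. The $P_{2m}$-free graph $G_I$ contains $W$ and $s$ common neighbors of $W$. Every edge of the component containing $W$ meets $W$. Otherwise some edge disjoint from $W$ has an end with a neighbor in $W$, and it extends to a path on $2+2|W|=2m$ vertices. Applying the Erd\H{o}s--Gallai theorem to the other components, we get $e(G_I)\le cd+\binom c2$. Since $\sum_i|V_i|=n-c$, it follows that
\[
N_r(G)\le c\prod_i|V_i|+\Big(p\binom c2+o(1)\Big)\nu^{p-1}
\le c\nu^p+\Big(p\binom c2-c^2+o(1)\Big)\nu^{p-1}.
\]
But $\theta=c(2c-1)/3\ge\binom c2$, so $p\binom c2-c^2<(p-1)\theta$. This contradicts \eqref{eq:lower}.

\textbf{Case 2.} $U_1$ consists of twin $(s-1)$-cliques.

The graph $G[V_1]$ is $P_s$-free, so these cliques are components of it. Put $\Delta=\min\{1,\,cd-N_t(G[D_1])\}$. By \eqref{eq:luo}, either $G[D_1]$ is a disjoint union of copies of $K_{s-1}$ and $\Delta=0$, or $\Delta\ge1/(s-1)$. By \eqref{eq:terms}, the number of $r$-cliques avoiding $U_1$ is
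\begin{equation}\label{eq:avoid}
\sum_{I\subseteq J}u_IN_{r-|I|}(G_I)\le cd\prod_{j\ge2}|V_j|-(\Delta-o(1))\nu^{p-1}.
\end{equation}

For $j\ge2$, call a vertex of $V_j$ \emph{regular} if it is adjacent to all of $\bigcup_{i\ne j}U_i$, and \emph{irregular} otherwise. An irregular vertex has degree at most $(p-1)\nu-\Omega(n)$. By Proposition \ref{prop:close}, the number $\beta$ of irregular vertices is bounded. Fix one of the twins $K\subseteq U_1$.

\textbf{Claim.} \emph{Let $yz$ be an edge in $V_2$. Suppose that $y$ and $z$ are adjacent to some $x\in K$, and that $y$ is also adjacent to some $x'\in K-x$. If $p=2$, this is impossible. If $p\ge3$, there are no distinct regular common neighbors $y_i,y_i'\in V_i$ $(3\le i\le p)$ of $y$ and $z$ such that any $p-2$ consecutive terms of $y_3,\dots,y_p,y_3',\dots,y_p'$ form a clique.}

Otherwise, let $x^*$ correspond to $x$ in another twin. Then
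\[
x',\ x,\ y_3,\dots,y_p,\ y,\ z,\ x^*,\ y_3',\dots,y_p'
\]
is a chain. Extend it to the left, alternately by a block of $p-1$ unused vertices from $U_3,\dots,U_p,U_2$ (read from left to right) and by two unused vertices of $K$. When fewer than two vertices of $K$ are left at their turn, add those that are left and stop. We have added $s-3$ vertices of $K$ and $\lfloor(s-1)/2\rfloor$ blocks. The resulting chain has $s+(p-1)(\lfloor(s-1)/2\rfloor+2)\ge k$ vertices. This proves the claim.

The claim holds equally for an edge $yz$ in any $V_j$, $j\ge2$, and it has two consequences for such an edge.

(i) The vertices $y$ and $z$ are not both adjacent to all of $\bigcup_{i\ne1,j}U_i$. In particular, the regular vertices of $V_j$ form an independent set.

(ii) For $p\ge3$, only $O(n^{p-3})$ cliques in the common neighborhood of $y$ and $z$ consist of one regular vertex from each $V_i$, $i\ne1,j$. To see this, repeatedly delete such a clique if one of its $(p-3)$-subsets lies in no other remaining one. There are $O(n^{p-3})$ deletions. If a clique survived, we could exchange its vertices one after another, contrary to the claim.

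We now count the $r$-cliques meeting $K$. They have the form $B\cup R$ with $\emptyset\ne B\subseteq K$ and $R\subseteq V_2\cup\dots\cup V_p$. There are $O(1)$ choices for $B$ and for the irregular vertices of $R$, and $R$ has at most one regular vertex in each class.

First suppose that $R$ has two vertices in some $V_j$. If $R\cap V_j$ contains a regular vertex, this vertex lies in $D_j$ and has $o(n)$ choices. By (ii) there are $o(n^{p-2})$ such cliques, and none if $p=2$. Among the remaining cliques, all but $o(n^{p-2})$ meet every $U_i$ with $i\ne1,j$. Such a clique has no further vertex in these classes $V_i$. By (i), $B=\{x\}$ for some $x$, and $R\cap V_j$ is a $t$-clique in the set
\[
Z_{j,x}=\Big\{z\in V_j:\ z\text{ is adjacent to all of }\bigcup_{i\ne1,j}U_i\text{, and its only neighbor in $K$ is }x\Big\}.
\]
The sets $Z_{j,x}$ are disjoint and consist of irregular vertices. Each $G[Z_{j,x}]$ is $P_s$-free by Lemma \ref{lem:join}(a), as it is joined to these sets $U_i$ and to all vertices corresponding to $x$. By \eqref{eq:luo}, the number of cliques counted so far is at most
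\begin{equation}\label{eq:gain}
\Big(c\sum_{j,x}|Z_{j,x}|+o(1)\Big)\nu^{p-2}.
\end{equation}

Next suppose that $R$ has at most one vertex in each class. The number of such $r$-sets $B\cup R$ is
\[
(s-1)c\prod_{j\ge2}|V_j|+\big((s-1)(p-1)\theta+o(1)\big)\nu^{p-2}.
\]
For an irregular $z\in V_j$, consider those in which $R$ consists of $z$ and one vertex from each $U_i$, $i\ne1,j$. Different vertices $z$ give different sets, and at least $(1-o(1))\nu^{p-2}$ of the sets for $z$ are not cliques. If $z\in Z_{j,x}$, none of these $((s-1)c+o(1))\nu^{p-2}$ sets is a clique, since $t\ge2$. As $(s-2)c\ge1/2$, every irregular vertex causes a loss of at least $(1/2-o(1))\nu^{p-2}$, even after allowing for \eqref{eq:gain}.

Sum over the $|U_1|/(s-1)$ twins and add \eqref{eq:avoid}. This gives
\[
N_r(G)\le c\prod_i|V_i|+\Big((p-1)\theta-\frac\beta{2(s-1)}-\Delta+o(1)\Big)\nu^{p-1}.
\]
By \eqref{eq:lower}, $\beta=\Delta=0$. So $G[V_1]=aK_{s-1}$ for some $a$, and $V_2,\dots,V_p$ are independent. Adding all missing pairs keeps the graph $F_p$-free by Lemma \ref{lem:join}(b), and every added edge would lie in an $r$-clique. Hence no pair is missing.
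\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:value} and \ref{thm:graphs}]
Let $\mathcal S$ be the class of graphs $H\vee Y$, where $H$ is a disjoint union of cliques of order at most $s-1$ and $Y$ is complete $(p-1)$-partite. We allow $H$ and the classes of $Y$ to be empty. Then $\mathcal S$ is closed under taking induced subgraphs, and $P_4\notin\mathcal S$. Damaschke \cite{D} proved that the graphs with no induced $P_4$ are well-quasi-ordered by the induced subgraph relation. So there are only finitely many minimal graphs outside $\mathcal S$.

Let $G$ be extremal and $n$ large. If $G\notin\mathcal S$, then $G[Z]\notin\mathcal S$ for a set $Z$ of bounded size. By Lemmas \ref{lem:sym} and \ref{lem:exact}, $G[Z]$ is an induced subgraph of a member of $\mathcal S$, a contradiction. So $G=H\vee Y\in\mathcal S$, and
\[
N_r(G)=N_t(H)N_{p-1}(Y)+N_{t+1}(H)N_{p-2}(Y)+O(n^{p-2}),
\]
where $N_0(Y)=1$. We have $N_t(H)\le c|H|$ and $N_{t+1}(H)\le\theta|H|$. By \eqref{eq:lower}, $H$ and all classes of $Y$ have order $\nu+o(n)$. If $H$ had a component smaller than $K_{s-1}$, then $N_t(H)\le c|H|-1/(s-1)$, which contradicts \eqref{eq:lower}.

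Finally, suppose that two classes of $Y$ differ in size by at least two. Moving a vertex from the larger to the smaller increases $N_{p-1}(Y)$ and decreases no $N_j(Y)$, so it increases $N_r(G)$. Hence $G=G_n^a$ for some $a$. This proves Theorem \ref{thm:graphs}. Theorem \ref{thm:value} now follows from Lemma \ref{lem:join}(b), Proposition \ref{prop:close} and \eqref{eq:asym}.
\end{proof}

\section{Open problems}

Our proof uses the removal lemma and gives no reasonable bound on $n$. Conjecture \ref{conj} is suggested by the cases $k=5$ and $k=6$, where $n\ge8$ and $n\ge11$ suffice. A proof would have to deal with a second family of constructions. When $s=2m$, the graph $K_{m-1}\vee T(n-m+1,p)$ is also $P_k^p$-free, and its number of $(p+1)$-cliques has the same leading term as the maximum. It loses only at order $n^{p-1}$, as in Case 1 of Lemma \ref{lem:exact}.

For $p+s-1\le r<k$ we have shown only that $\ex(n,K_r,P_k^p)=o(n^p)$. The smallest instance is $\ex(n,K_3,P_4^2)$, the largest number of triangles in a graph in which no two triangles share an edge. This is the problem of Ruzsa and Szemer\'edi \cite{RS}, so the order of magnitude in this range is likely to be hard to find.

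\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. J. Combin. Theory Ser. B, 121, 146--172 (2016).

\bibitem{CL} S. Chen and W. Li. The maximum number of triangles in $\widehat P_k$-free graphs. arXiv:2612.09525 (2026).

\bibitem{D} P. Damaschke. Induced subgraphs and well-quasi-ordering. J. Graph Theory, 14, 427--435 (1990).

\bibitem{EFR} P. Erd\H{o}s, P. Frankl and V. R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. Graphs Combin., 2, 113--121 (1986).

\bibitem{EG} P. Erd\H{o}s and T. Gallai. On maximal paths and circuits of graphs. Acta Math. Acad. Sci. Hungar., 10, 337--356 (1959).

\bibitem{ER} P. Erd\H{o}s and R. Rado. Intersection theorems for systems of sets. J. London Math. Soc., 35, 85--90 (1960).

\bibitem{FKV} Z. F\"uredi, A. Kostochka and J. Verstra\"ete. Stability in the Erd\H{o}s--Gallai theorems on cycles and paths. J. Combin. Theory Ser. B, 121, 197--228 (2016).

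\bibitem{HH} D. Hei and X. Hou. The generalized Tur\'an number for $K_3$ in graphs without suspensions of a path. arXiv:2611.35746 (2026).

\bibitem{L} R. Luo. The maximum number of cliques in graphs without long cycles. J. Combin. Theory Ser. B, 128, 219--226 (2018).

\bibitem{MQ} J. Ma and Y. Qiu. Some sharp results on the generalized Tur\'an numbers. European J. Combin., 84, 103026 (2020).

\bibitem{MM} D. Mubayi and S. Mukherjee. Triangles in graphs without bipartite suspensions. Discrete Math., 346, 113355 (2023).

\bibitem{MV} D. Mubayi and J. Verstra\"ete. Kalai's conjecture for tight trees. arXiv:2609.08012 (2026).

\bibitem{M} S. Mukherjee. Exact generalized Tur\'an number for $K_3$ versus suspension of $P_4$. Discrete Math., 347, 113866 (2024).

\bibitem{NP} B. Ning and X. Peng. Extensions of the Erd\H{o}s--Gallai theorem and Luo's theorem. Combin. Probab. Comput., 29, 128--136 (2020).

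\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. Colloq. Math. Soc. J\'anos Bolyai, 18, 939--945 (1978).

\bibitem{WG} Y. Wang and E. Gy\H{o}ri. The maximum number of triangles in graphs without the square of a path. arXiv:2601.09454 (2026).

\bibitem{XKXZ} C. Xiao, G. O. H. Katona, J. Xiao and O. Zamora. The Tur\'an number of the square of a path. Discrete Appl. Math., 307, 1--14 (2022).

\bibitem{Y} L.-T. Yuan. Extremal graphs of the $p$th power of paths. European J. Combin., 104, 103548 (2022).

\bibitem{Z} A. A. Zykov. On some properties of linear complexes. Mat. Sbornik, 24(66), 163--188 (1949).

\end{thebibliography}
\end{document}
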